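# Short proofs of the maximal rank and stability theorems for kernel bundles on $\mathbb P^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskun, Huizenga and Smith proved that a general map between sufficiently large sums of line bundles on $\mathbb P^n$ has maximal rank on global sections. We prove their theorem, in its most general form and with their explicit bound, using Cramer's rule and one double count. The same argument yields a new, quadratic bound. We also give a direct proof of their stability theorem for Steiner bundles.

## 1. Results

We work over an algebraically closed field $K$ and put $S=K[x_0,\dots,x_n]$. The *density* of a subspace $U\subseteq A$ is $\dim U/\dim A$.

Let $E,F$ be coherent sheaves on $\mathbb P^n$. For $U\subseteq H^0(E)$, let $\operatorname{Hom}(E,F)U\subseteq H^0(F)$ be the span of the images of $U$. Following [CHS], write $E<F$ if

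- $\operatorname{Hom}(E,F)H^0(E)=H^0(F)\ne0$, and
- for every $0\ne U\subsetneq H^0(E)$, the density of $\operatorname{Hom}(E,F)U$ is strictly larger than that of $U$.

Put
$$V_1=\bigoplus_i E_i^{s_i},\qquad V_2=\bigoplus_j F_j^{t_j},$$
$$a_i=h^0(E_i),\qquad b_j=h^0(F_j),\qquad \alpha=h^0(V_1),\qquad \beta=h^0(V_2).$$
The main result of [CHS] (Theorems 1.1, 2.6 and 2.7 of the arXiv version) is the following.

**Theorem A.** *Let $B=\frac14(\max_i a_i)(\max_j b_j)\sum_i a_i^2$, and let $M:V_1\to V_2$ be general.*

1. *If $E_i<F_j$ for all $i,j$ and $\max(\alpha,\beta)\ge B$, then $M$ has maximal rank on global sections.*
2. *Let $E_i=\mathcal O(d_i)$ and $F_j=\mathcal O(e_j)$ with $0\le d_i<e_j$ for all $i,j$. Suppose $\max(\alpha,\beta)\ge B$, which holds if $\operatorname{rk}V_1+\operatorname{rk}V_2\ge 2B$. Then $M$ has maximal rank on global sections. If also $\operatorname{rk}V_1\ge\operatorname{rk}V_2+n$, then $V=\ker M$ is locally free and*
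$$h^0(V)=\max(\chi(V),0),\qquad h^1(V)=\max(-\chi(V),0),\qquad h^i(V)=0\quad(i\ge2).$$

**Previous work.** The only earlier proof I know is the one in [CHS]. It derives $\mathcal O(d)<\mathcal O(e)$ from Macaulay's theorem on Hilbert functions, by an induction on binomial expansions. It then stratifies the incidence variety $\{(M,v):Mv=0\}$ twice and bounds the dimension of every stratum.

For a single row of forms, the incidence method goes back to Hochster and Laksov [HL]. Boij, Dannetun and Lundqvist [BDL] recently combined it with Macaulay's theorem. Among other things, they obtain maximal rank for $\mathcal O(d)^s\to\mathcal O(e)$ when $e>2d$, $d\le2100$ and $\dim S_e\ge(\dim S_d)^2$.

**What is new.** Section 2 is a complete proof of Theorem A. From [CHS] we keep the idea of expanding the span of the entries of a kernel vector, but we replace both technical steps.

- The incidence variety and its strata are replaced by a first-order perturbation of a single extremal pair $(M,v)$.
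- Macaulay's theorem and the binomial induction are replaced by a double count.

The remaining sections are not needed for Theorem A. Section 3 shows that the new argument gives more.

**Theorem B.** *In Theorem A(2), put $d=\max d_i$ and $e=\min e_j$. Then $B$ may be replaced by*
$$\frac{e\,(d+n+1)}{(e-d)(n+1)}\sum_i a_i^2 .$$

The factor in front is at most $(d+1)^2$, whatever $n$ and the $e_j$ are. For $\mathcal O(2)^s\to\mathcal O(4)^t$ on $\mathbb P^3$, the bound drops from $8750$ to $300$. For $(d,e)=(1,2)$ and $n\ge2$ it is sharp up to a factor of $4$, because $\mathcal O(1)^2\to\mathcal O(2)$ never has maximal rank on sections.

Section 4 treats the other principal result of [CHS], their Theorem 5.1.

**Theorem C.** *Let $K=\mathbb C$, $r\ge n\ge2$, $t>0$ and $r/t<\psi_n=\frac12\big(n-1+\sqrt{n^2+2n-3}\big)$. Then the cokernel of a general map $\mathcal O(-1)^t\to\mathcal O^{r+t}$ is slope stable.*

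Earlier results on the stability of these bundles are in [BS, Br, Hu]. The proof in [CHS] rests on existence theorems for stable sheaves on the plane [DLP], on Hirzebruch surfaces [CH] and on the quadric [Ab]. Ours is an induction on the rank and uses none of them.

## 2. Proof of Theorem A

The first lemma is a classical observation, familiar from the study of spaces of matrices of bounded rank (compare Flanders [Fl]).

**Lemma 1.** *Let $X(z)$ be a matrix of rational functions, regular at $0$, with $\operatorname{rank}X(c)\le\operatorname{rank}X(0)$ for all but finitely many $c\in K$. Then every $v\in\ker X(0)$ is the value at $0$ of a rational vector $v(z)$ with $X(z)v(z)=0$. In particular,*
$$X'(0)v=-X(0)v'(0)\in\operatorname{im}X(0).$$

*Proof.* Choose a largest minor that is nonzero at $0$. All larger minors vanish identically, so the rows through this minor span the row space over $K(z)$. Keep fixed the coordinates of $v$ outside the columns of the minor, and solve for the others by Cramer's rule. The last formula follows by differentiating. ∎

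Let $\eta>0$. Call $(E,F)$ *$\eta$-expanding* if both sheaves have nonzero sections and, whenever $U\subseteq H^0(E)$ has density $p$, the space $\operatorname{Hom}(E,F)U$ has density at least $p+\eta\,p(1-p)$.

**Proposition 2.** *If every pair $(E_i,F_j)$ is $\eta$-expanding and $\eta\max(\alpha,\beta)\ge\sum a_i^2$, then a general $M:V_1\to V_2$ has maximal rank on global sections.*

*Proof.* Ranks, kernels and images refer to the maps on global sections. Let $\rho$ be the largest rank occurring in $\mathcal M=\operatorname{Hom}(V_1,V_2)$, which is also the general rank. Suppose that $\rho<\min(\alpha,\beta)$.

View $v\in H^0(V_1)$ as a tuple of linear maps $v_i:K^{s_i}\to H^0(E_i)$, and put $u_i=\operatorname{rank}v_i$. Among all pairs $(M,v)$ with $\operatorname{rank}M=\rho$ and $Mv=0$, **choose one with $\sum u_i$ maximal**. Then $v\ne0$. The subspace
$$T=\{w\in H^0(V_1):\ w_i(\ker v_i)\subseteq\operatorname{im}v_i\ \text{ for all } i\}$$
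has codimension $\sum(s_i-u_i)(a_i-u_i)$. We claim that
$$\ker M\subseteq T\qquad\text{and}\qquad \mathcal Mv\subseteq M(T).\tag{1}$$

Suppose $(M+zN)v(z)=0$, where $N\in\mathcal M$ and $v(z)$ is rational with $v(0)=v$. For all but finitely many $c$, we have $\operatorname{rank}(M+cN)\ge\rho$ and $\operatorname{rank}v_i(c)\ge u_i$. By our choices these are all equalities. Lemma 1, applied to each matrix $v_i(z)$, therefore gives $v'(0)\in T$.

For $w\in\ker M$, take $N=0$ and $v(z)=v+zw$ to get $w\in T$. For arbitrary $N$, Lemma 1 applied to $M+zN$ supplies such a $v(z)$, and $Nv=-Mv'(0)\in M(T)$. This proves (1).

Let $p=\max_i u_i/a_i$, and let $q$ be the density of $\mathcal Mv$ in $H^0(V_2)$. For every $i$, the space $\mathcal Mv$ contains $\bigoplus_j\big(\operatorname{Hom}(E_i,F_j)\operatorname{im}v_i\big)^{t_j}$. Hence
$$q-p\ge\eta\,p(1-p).\tag{2}$$
Moreover $0<p\le q<1$, because $v\ne0$ and $\mathcal Mv\subseteq\operatorname{im}M$. By (1),
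$$\rho-q\beta\ \ge\ \operatorname{codim}T\ \ge\ (1-p)\sum(s_i-u_i)a_i\ \ge\ (1-p)\Big(\alpha-p\sum a_i^2\Big).$$
Rearranging gives
$$p(1-p)\sum a_i^2\ \ge\ (q-p)\rho+(1-p)(\alpha-\rho)+q(\beta-\rho)\ \ge\ (q-p)(\alpha+\beta-\rho).$$
By (2), $\sum a_i^2\ge\eta(\alpha+\beta-\rho)>\eta\max(\alpha,\beta)$, a contradiction. ∎

The next lemma is a weighted form of Sperner's double count [Sp].

**Lemma 3.** *If $0\ne U\subsetneq S_d$, then $S_1U\subseteq S_{d+1}$ has strictly larger density than $U$.*

*Proof.* Fix a monomial order. Let $X$ be the set of leading monomials of nonzero elements of $U$, and let $Y=\{x_im:m\in X,\ 0\le i\le n\}$. Then $|X|=\dim U$ and $|Y|\le\dim S_1U$.

Join each monomial $m$ of degree $d$ to each $x_im$ by an edge, weighted by the exponent of $x_i$ in $x_im$. The total weight is $d+n+1$ at each monomial of degree $d$, and $d+1$ at each monomial of degree $d+1$. Therefore
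$$(d+n+1)\dim S_d=(d+1)\dim S_{d+1},\qquad (d+n+1)|X|\le(d+1)|Y|.$$
Equality on the right would mean that every edge ending in $Y$ starts in $X$. Then $X$ would be closed under replacing one variable of a monomial by another, so it would be empty or contain all monomials of degree $d$. Thus the inequality is strict. ∎

*Proof of Theorem A.* (1) Let $U\subseteq H^0(E_i)$ have density $p$, and let $q$ be the density of $\operatorname{Hom}(E_i,F_j)U$. If $p\in\{0,1\}$, then $q=p$. Otherwise $q>p$, so
$$q-p\ge\frac1{a_ib_j}\ge\frac{4p(1-p)}{a_ib_j}.$$
Apply Proposition 2 with $\eta=4/(\max a_i\cdot\max b_j)$.

(2) Iterating Lemma 3 gives $\mathcal O(d_i)<\mathcal O(e_j)$, so (1) applies.

Now suppose $\operatorname{rk}V_1\ge\operatorname{rk}V_2+n$. Since $\mathcal Hom(V_1,V_2)$ is globally generated, failure of surjectivity at a given point is a condition of codimension greater than $n$ on $M$. So a general $M$ is surjective everywhere, and $V$ is locally free. As $V_1$ and $V_2$ have no higher cohomology, $H^0(V)$ and $H^1(V)$ are the kernel and cokernel of $M$ on sections, and the other groups vanish. ∎

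## 3. Proof of Theorem B

We sharpen Lemma 3 by the standard eigenvalue method for expansion in bipartite graphs (compare [Ta]). Put $\varphi(k)=k/(k+n+1)$. It suffices to show that $(\mathcal O(d),\mathcal O(e))$ is $\eta$-expanding for
$$\eta=1-\frac{\varphi(d)}{\varphi(e)}=\frac{(e-d)(n+1)}{e(d+n+1)}.$$
Indeed, $\varphi$ is increasing, so Proposition 2 then applies with $d=\max d_i$ and $e=\min e_j$.

Identify monomials with exponent vectors $\nu$, and let $\epsilon_i$ be the unit vectors. On real functions on monomials, define
$$(Rf)(\nu)=\sum_i\nu_i\,f(\nu-\epsilon_i),\qquad (Lf)(\nu)=\sum_i(\nu_i+1)f(\nu+\epsilon_i).$$
These operators raise and lower the degree by one, and they are adjoint for the standard inner product. They send constant functions to constant functions, hence functions of sum zero to functions of sum zero.

In $LR-RL$ the terms with two different indices cancel. So in degree $k$ it is multiplication by $\sum_i\big((\nu_i+1)^2-\nu_i^2\big)=2k+n+1$, and
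$$\|Rf\|^2=\|Lf\|^2+(2k+n+1)\|f\|^2 .$$
Adjoint operators have equal norms. Induction from the trivial case $k=0$ therefore gives
$$\|Rf\|^2\le k(k+n+2)\|f\|^2\qquad\text{for } f \text{ of degree } k \text{ and sum zero}.\tag{3}$$

Given $U\subseteq S_d$, consider the ideal generated by its leading monomials. Let $X_k$ be the set of monomials of degree $k$ in this ideal, and put $N_k=\dim S_k$ and $p_k=|X_k|/N_k$. Then $U$ has density $p_d$, and $S_{e-d}U$ has density at least $p_e$. We may assume $0<p_d\le p_e<1$, since otherwise there is nothing to prove.

For $d\le k<e$, take $f=\mathbf 1_{X_k}-p_k$ and $g=\mathbf 1_{X_{k+1}}-p_{k+1}$. Then $\|f\|^2=p_k(1-p_k)N_k$, and similarly for $g$. The function $Rf$ has sum zero and equals $-(k+1)p_k$ outside $X_{k+1}$, so
$$\langle Rf,g\rangle=(k+1)\,p_k(1-p_{k+1})N_{k+1}.$$
Cauchy–Schwarz, (3) and $(k+1)N_{k+1}=(k+n+1)N_k$ give
$$\frac{p_k(1-p_{k+1})}{p_{k+1}(1-p_k)}\le\frac{k(k+n+2)}{(k+1)(k+n+1)}=\frac{\varphi(k)}{\varphi(k+1)}.$$
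Multiplying over $k$, we get $p_d(1-p_e)\le(1-\eta)\,p_e(1-p_d)$. Hence
$$p_e-p_d\ge\eta\,p_e(1-p_d)\ge\eta\,p_d(1-p_d).\qquad∎$$

## 4. Proof of Theorem C

This section is independent of the previous ones and has its own notation. Let $K=\mathbb C$ and $n\ge2$.

Extending stable sheaves whose slopes are Farey neighbours is a well-known device on curves and surfaces. Block triangular matrices were used for kernel bundles by Song [So]. The rescaling at the end of the proof is modelled on Ribet's lemma [Ri].

A *type* is a pair of integers $x=(r,t)$ with $r\ge1$ and $t\ge0$. Put $s=r+t$ and $\mu(x)=t/r$. Let $\mathcal M_x$ be the space of $s\times t$ matrices of linear forms. A *Steiner sheaf* of type $x$ is a torsion-free cokernel $V$ of an injective map $M:\mathcal O(-1)^t\to\mathcal O^s$. It has rank $r$ and degree $t$, with $H^0(V)=\mathbb C^s$ and $H^0(V(-1))=0$.

A general $M$ drops rank in codimension at least $r+1$. By the Auslander–Buchsbaum formula its cokernel is torsion-free, and it is reflexive if $r\ge2$ or $t=0$. We use two standard facts [Ha, §1]:

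- A map to a reflexive sheaf extends across a closed set of codimension at least $2$.
- A reflexive sheaf $V$ of rank $2$ satisfies $V^*\cong V(-\deg V)$.

The Euler form of the Kronecker quiver is
$$\langle x,x'\rangle=ss'+tt'-(n+1)ts'=rr'+rt'-ntr'-(n-1)tt'.$$
Put $q(x)=\langle x,x\rangle=r^2-(n-1)rt-(n-1)t^2$. This is never zero, because $(n+1)^2-4$ is not a square. It is negative exactly when $r<\psi_nt$. So Theorem C follows from:

**Theorem C′.** *If $q(x)\le1$, the general Steiner sheaf of type $x$ is slope stable.*

### Preliminaries

**(a) Specialization.** A torsion-free quotient $Q$ of $V$ of rank $k$ is determined by its Plücker vector $\omega_Q\in\Lambda^k(\mathbb C^s)^*\otimes S$, normalized to have coprime entries. The degree of $\omega_Q$ is $\deg Q$, since $\Lambda^k\mathcal O^s\to\det Q$ is surjective outside codimension $2$.

For $0<k<r$, let
$$\Gamma_k\subseteq\mathcal M_x\times\mathbb P\big(\Lambda^k(\mathbb C^s)^*\otimes S_{\lfloor kt/r\rfloor}\big)$$
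be the closed set of pairs $(M,\omega)$ such that $\omega$ satisfies the Plücker relations and has zero contraction with each column of $M$.

If $M$ defines a Steiner sheaf, the fibre over $M$ consists of the polynomial multiples, of degree $\lfloor kt/r\rfloor$, of the vectors $\omega_Q$ with $\operatorname{rk}Q=k$ and $\mu(Q)\le t/r$. Call these quotients *destabilizing*. The projection $\Gamma_k\to\mathcal M_x$ is proper. So the general sheaf is stable unless some $\Gamma_k\to\mathcal M_x$ is surjective.

**(b) Extensions.** Let $M_i$ define a Steiner sheaf $V_i$ of type $x_i$, for $i=1,2$. The matrix $\begin{pmatrix}M_1&N\\0&M_2\end{pmatrix}$ defines an extension $0\to V_1\to V\to V_2\to0$.

A retraction $V\to V_1$ lifts to the presentations, and gives constant matrices $P,P'$ with $N+PM_2=M_1P'$. Such $N$ form a space of dimension at most $s_1s_2+t_1t_2$ inside one of dimension $(n+1)s_1t_2$. Hence *if $\langle x_2,x_1\rangle<0$, some $N$ gives a nonsplit extension.*

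If $V_1$ is reflexive and some $F\subseteq V$ maps isomorphically to $V_2$ outside codimension $2$, then the extension splits, because the resulting retraction extends.

**Lemma 4.** *If $t\ge r\ge2$, the general Steiner sheaf has no destabilizing quotient of rank $1$ or $r-1$.*

*Proof.* For rank $r-1$, the kernel would have rank one and positive degree. As $V$ is reflexive, this contradicts $H^0(V(-1))=0$.

For rank $1$, put $c=\lfloor t/r\rfloor\ge1$. Call $(r',t')$ *good* if $\omega\mapsto\omega M$ is injective on $S_c^{r'+t'}$ for some $(r'+t')\times t'$ matrix $M$ of linear forms. We must show that $(r,t)$ is good. Goodness is preserved by adding pairs (use block diagonal matrices) and by lowering $r'$ (delete a row).

The pair $(0,1)$ is good. So is $(2,c+1)$, since its general sheaf has $H^0(V^*(c))=H^0(V(-1))=0$. Hence $(2,2c)$ and $(4,2c+2)$ are good, and so is $(3,3c)$ when $c\ge2$.

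When $c=1$, the pair $(3,3)$ is good too. Take $\omega\mapsto\omega M$ to be the map $\Sigma\mapsto(x_0,x_1,x_2)\Sigma$ on symmetric $3\times3$ matrices $\Sigma_{ij}=\sum_l\sigma_{ijl}x_l$. For $\Sigma$ in the kernel, $\sigma_{ijl}$ vanishes for $l>2$. For $l\le2$ it is symmetric in $i,j$ and skew in $j,l$, hence zero.

Finally, $(r,t)$ is a sum of copies of $(2,2c)$, $(3,3c)$ and $(0,1)$. ∎

**Lemma 5.** *Let $\gcd(r,t)=1$, $r\ge2$ and $q(x)\le1$. Then $x=x_1+x_2$ for types with $r_1t_2-r_2t_1=1$, $q(x_i)\le1$ and $\langle x_2,x_1\rangle<0$.*

*Proof.* Consider pairs of types $(y,z)$ such that $\det(y,z)=1$, $q(y)\le1$, and $x=iy+jz$ with positive integers $i,j$. One such pair is $y=(1,c)$, $z=(1,c+1)$, where $c=\lfloor t/r\rfloor$. We claim that every such pair satisfies
$$q(z)<0,\qquad\langle z,y\rangle<0,\qquad q(y+z)\le1.$$

As $w$ ranges over types, both $q(w)/r_w^2$ and $\langle w,y\rangle/r_w$ are strictly decreasing functions of $\mu(w)$. Since $\mu(z)>\mu(x)$ and $r_z<r$, we get $q(z)<1$, hence $q(z)<0$. If $q(y)<0$, the other two inequalities follow from the same monotonicity.

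Suppose $q(y)=1$, and put $m=-\langle z,y\rangle$. The Euler form has determinant $1$, and $\langle y,z\rangle-\langle z,y\rangle=(n+1)\det(y,z)$. So the Gram determinant of $(y,z)$ gives
$$q(z)=1-m(n+1-m).$$
Thus $1\le m\le n$. The same formula for $(y,y+z)$ gives $q(y+z)=1-(m-1)(n+2-m)\le1$. This proves the claim.

Now run Euclid's algorithm: replace $z$ by $y+z$ if $i>j$, and replace $y$ by $y+z$ if $i<j$. It ends with $i=j=1$. ∎

### Proof of Theorem C′

We use induction on $r$, the case $r=1$ being trivial. Suppose that $\Gamma_k\to\mathcal M_x$ is surjective for some $0<k<r$. Then *every* Steiner sheaf of type $x$ has a destabilizing quotient of rank $k$.

Put $\theta(G)=r\deg G-t\operatorname{rk}G$. Given an extension $V$ of type $x$ as in (b), let $F$ be the kernel of such a quotient. Let $F_1=F\cap V_1$, and let $F_2$ be the image of $F$ in $V_2$. Then $\theta(F_1)+\theta(F_2)=\theta(F)\ge0$.

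**Case 1: $\gcd(r,t)=1$.** Take $x_1,x_2$ from Lemma 5, general sheaves $V_1,V_2$ of these types, and a nonsplit extension. The $V_i$ are stable by induction, with $\theta(V_1)=-1$ and $\theta(V_2)=1$. Coprimality gives $\theta(F)\ne0$, so
$$1\le\theta(F_1)+\theta(F_2)\le-\frac{\operatorname{rk}F_1}{r_1}+\frac{\operatorname{rk}F_2}{r_2}.$$
Hence $F_1=0$, and $F_2$ has the same rank and degree as $V_2$. So $k=r_1$, and $F\to V_2$ is an isomorphism outside codimension $2$.

If $V_1$ is reflexive, the extension splits, a contradiction. Otherwise $r_1=1$ and $t_1\ge1$. Then $k=1$ and $t>r$, contradicting Lemma 4.

**Case 2: $\gcd(r,t)>1$.** Here $q(x)\ne1$, so $q(x)<0$ and $t>0$. If $r\le3$, then $r$ divides $t$ and $k\in\{1,r-1\}$, contradicting Lemma 4.

If $r\ge4$, write $x=x_1+x_2$ with both types proportional to $x$ and of rank at least $2$. All the numbers $\langle x_i,x_j\rangle$ are negative. By induction we may choose stable reflexive Steiner sheaves $V_1,V_2$ of these types.

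We may also take them non-isomorphic. Indeed, isomorphisms lift to presentations, so an isomorphism class in $\mathcal M_{x_1}$ has dimension at most $s_1^2+t_1^2<\dim\mathcal M_{x_1}$. Being non-isomorphic, stable, reflexive and of equal slope, $V_1$ and $V_2$ admit no nonzero maps to each other.

In any extension of $V_2$ by $V_1$, stability forces each $F_i$ either to vanish or to equal $V_i$ outside codimension $2$. Exactly one of them vanishes, and $F$ is saturated. So $F=V_1$ if the extension is nonsplit, by (b). In the direct sum, the only other possibility is the graph of a map $V_2\to V_1$, that is, $F=V_2$.

Choose $N,N'$ giving nonsplit extensions in the two directions, and put
$$M(z,z')=\begin{pmatrix}M_1&zN\\ z'N'&M_2\end{pmatrix}.$$
The previous paragraph, applied in both directions, gives $k=r_1=r_2$. Let $\omega_i$ be the Plücker vector of $\mathcal O^s\to\mathcal O^{s_i}\to V_i$. For $z\ne0$, the fibres of $\Gamma_k$ over $M(z,0)$, $M(0,z)$ and $M(0,0)$ are respectively
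$$\{\omega_2\},\qquad\{\omega_1\},\qquad\{\omega_1,\omega_2\}.$$

Take disjoint open neighbourhoods $\Omega_1,\Omega_2$ of $\omega_1,\omega_2$ in the classical topology. For small $\varepsilon>0$, the arc $(\lambda,\varepsilon/\lambda)$, $\varepsilon\le\lambda\le1$, stays close to the segments joining $(0,0)$ to $(1,0)$ and $(0,1)$. By properness, the fibres of $\Gamma_k$ over this arc lie in $\Omega_1\cup\Omega_2$. They lie in $\Omega_2$ at $\lambda=1$ and in $\Omega_1$ at $\lambda=\varepsilon$.

But $M(\lambda,\varepsilon/\lambda)$ is obtained from $M(1,\varepsilon)$ by the block change of basis $\operatorname{diag}(\lambda,1)$ in source and target, and changes of basis act on $\Gamma_k$. So any point of the nonempty fibre over $M(1,\varepsilon)$ traces a continuous path in $\Omega_1\cup\Omega_2$ from $\Omega_2$ to $\Omega_1$. This is impossible. ∎
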